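\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title[Jet differentials and Waring's problem]{Jet differentials and Waring's problem for three entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartan's second main theorem implies that neither $1$ nor $z$ is a sum of three $n$th powers of nonconstant entire functions when $n\ge 7$, and it leaves the critical exponent $n=6$ undecided. We construct a singular metric on $2$-jets of plane curves whose curvature is negative wherever it dominates the Wronskian, and we use it to prove that Cartan's ramification inequality for three entire functions is strict. In particular, if $1/l+1/m+1/n\le 1/2$ then $f^l+g^m+h^n=z$ has no entire solution, and $f^l+g^m+h^n=1$ has none with $f,g,h$ all nonconstant.
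\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Waring's problem for analytic functions, studied by Newman and Slater \cite{ns} and by Hayman \cite{hayman}, asks how many $n$th powers of functions from a given class are needed to represent the function $z$. It is closely related to the Fermat functional equation, where $z$ is replaced by $1$ and the functions are required to be nonconstant. For three entire functions the two equations read
\begin{equation}\label{fermat}
f^n+g^n+h^n=z \qquad\text{and}\qquad f^n+g^n+h^n=1 .
\end{equation}

The basic obstruction is the second main theorem of Cartan \cite{cartan}. It was applied to equations of this type by Toda \cite{toda}, Green \cite{green} and Hayman \cite{hayman}, and it rules out both equations for $n\ge 7$. For unequal exponents $l,m,n$ Toda obtained the necessary condition $1/l+1/m+1/n\ge 1/2$. In the opposite direction, the second equation in \eqref{fermat} has nonconstant entire solutions for all $n\le 5$, the case $n=5$ being due to Gundersen and Tohge \cite{gt}. The remaining exponent $n=6$ is discussed in the survey of Gundersen and Hayman \cite{gh} and appears on Gundersen's list of open questions \cite{gundersen}. Ishizaki \cite{ishizaki} showed that for this exponent the Wronskian of a solution is a small multiple of $(fgh)^4$. More recently Ng and Yeung announced in the preprint \cite{ny} that $f^6+g^6+h^6=1$ has only trivial entire solutions, by an argument with jet differentials on the Fermat surface. To our knowledge no such result has been obtained for the Waring equation $f^6+g^6+h^6=z$, or for the other critical triples of exponents.

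In this paper we settle the critical case in general. We allow unequal exponents and any nonzero polynomial on the right hand side, and we only assume lower bounds on the multiplicities of the zeros, so the three terms need not be powers. Our argument does not use \cite{ny}.

A triple of holomorphic functions with $F_1+F_2+F_3=1$ is a curve $F$ in the affine plane $\Aff=\{w_1+w_2+w_3=1\}\subset\CC^3$. Throughout the paper we fix real numbers
\[
\al_1,\al_2,\al_3>0,\qquad \al_1+\al_2+\al_3=\tfrac12 ,
\]
and we call $F$ \emph{ramified} if each $F_i$ either vanishes identically or has only zeros of multiplicity at least $1/\al_i$. We call $F$ \emph{nondegenerate} if its image is not contained in a line, that is, if the jet differential $W=F_1'F_2''-F_1''F_2'$ is not identically zero. For a nondegenerate curve put
\begin{equation}\label{tau}
\tau=\frac{|W|}{\prod_{i}|F_i|^{1-2\al_i}},\qquad
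L=\sum_{i=1}^3\left(\left|\frac{F_i'}{F_i}\right|+\left|\frac{F_i''}{F_i'}\right|\right).
\end{equation}
If $F$ is ramified then $\log\tau$ is subharmonic, and $\tau\le 2L^3$. In the language of \cite{gg,dem}, $\tau$ is the modulus of an invariant jet differential with trivial twist. For larger multiplicities the twist becomes negative and the jet differential must vanish on entire curves. In the critical case the lemma on the logarithmic derivative only says that $\tau$ grows slowly.

Our strategy is to rescale the curve as in \cite{brody,zalcman}. A Liouville argument shows that every rescaling limit is degenerate. This is not yet a contradiction, because the lines $w_i=1$ do carry ramified entire curves, such as $(e^z,-e^z,1)$. The main technical result of the paper is the following curvature inequality, which implies that a nondegenerate curve can come close to such a limit only rarely. Let
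\[
\eps=\tfrac1{40}\min_i\al_i,\qquad a=1-\eps,\quad b=\tfrac12-17\eps,\quad s=1-37\eps,\quad t=\tfrac12-\eps ,
\]
and write
\[
\Lambda=\Big(\sum_i|F_i'|^2\Big)^{1/2},\qquad \psi=\sum_i\log\big(1+|F_i|^{4\eps}\big).
\]

\begin{theorem}\label{maintechnical}
There are constants $K\ge1$ and $C$, depending only on the $\al_i$, with the following property. Let $F$ be a nondegenerate ramified curve on a plane domain, and define
\begin{equation}\label{theta}
\Theta=\frac{|F_1'F_2'F_3'|^{a}\,\big(|F_1F_2'F_3'|+|F_1'F_2F_3'|+|F_1'F_2'F_3|\big)^{b}}{|W|\,\Lambda^{s}\,|F_1F_2F_3|^{t}}\;e^{\psi}
\end{equation}
outside the zeros of $W\prod_iF_iF_i'$. Then $V=\log\big(\tau\max(\Theta,K)\big)$ extends to a subharmonic function on the whole domain, $e^V\le CL^3$, and
\[
\Delta V\ge\tfrac12\Delta\psi\quad\text{on the open set }\{\Theta>K\}.
\]
\end{theorem}

Let us indicate where this formula comes from. The function $(\Theta\tau)^{1/3}$ depends only on the $1$-jet of $F$. The weight $\psi$ is of the kind used by Ahlfors \cite{ahlfors} and by Cowen and Griffiths \cite{cg}. The only term with the wrong curvature comes from $\Lambda$. It is proportional to $|W|^2$, so it is negligible where $\Theta$ is large. Finally, the inequality $a<1$ makes $\Theta$ large near the lines $w_i=1$.

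Theorem \ref{maintechnical} and a covering argument give

\begin{theorem}[Strict ramification inequality]\label{main}
Let $n_1,n_2,n_3$ be positive integers with
\[
\frac1{n_1}+\frac1{n_2}+\frac1{n_3}\le\frac12 .
\]
Let $F_1,F_2,F_3$ be meromorphic functions on $\CC$ with finitely many poles such that $F_1+F_2+F_3=1$. Assume that all but finitely many zeros of $F_i$ have multiplicity at least $n_i$. Then either all the $F_i$ are rational, or one of them is identically $1$.
\end{theorem}

\begin{corollary}[The critical exponent in Waring's problem]\label{waring}
Let $l,m,n$ be positive integers with $1/l+1/m+1/n\le1/2$, and let $f,g,h$ be entire functions.
\begin{enumerate}
\item The identity $f^l+g^m+h^n=z$ is impossible.
\item If $f^l+g^m+h^n=1$, then one of $f,g,h$ is constant.
\end{enumerate}
\end{corollary}

Thus $z$ is not a sum of three sixth powers of entire functions. The case $l=m=n=6$ of (2) is the nonexistence statement announced in \cite{ny}. Together with the known examples it shows that the second equation in \eqref{fermat} has a solution in nonconstant entire functions if and only if $n\le5$.

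\section{Jet differentials and ramified curves}\label{sec:jets}

This section collects the standard facts we need. For Nevanlinna theory we refer to \cite{haymanbook,go}. The letters $c,C$ denote positive constants which may change from line to line, $D(z,\rho)$ is the open disc, and $dA$ is Lebesgue measure. We write $x_i=|F_i|$.

\subsection{The Wronskian}
Since $F_1'+F_2'+F_3'=0$, we have $W=\pm(F_j'F_k''-F_j''F_k')$ for any $j\ne k$. Hence $|W|$ and $\Theta$ are symmetric in the three indices. Under a substitution $z\mapsto z_0+\rho z$ the function $\tau$ is multiplied by $|\rho|^3$. The function $\Theta$ is unchanged, because
\begin{equation}\label{weight}
3a+2b-s=3 .
\end{equation}

\begin{lemma}\label{taulemma}
Let $F$ be a nondegenerate ramified curve. Then $\tau\le2L^3$, and $\log\tau$ is subharmonic. It is harmonic outside the zeros of $\tau$, and the orders of these zeros are bounded below by a positive constant depending only on the $\al_i$.
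\end{lemma}

\begin{proof}
At a given point let $x_1$ be the largest of the $x_i$. From $|W|\le2x_2x_3L^3$ we get
\begin{equation}\label{taubound}
\tau\le2L^3(x_2/x_1)^{2\al_2}(x_3/x_1)^{2\al_3}\le 2L^3 .
\end{equation}
Now let $m_i$ be the order of $F_i$ at a point. At most two of the $m_i$ are positive, so $W$ vanishes to order at least $\sum_{m_i>0}(m_i-2)$. The order of $\tau$ is therefore $j+\sum_{m_i>0}(2\al_im_i-2)$ for some $j\in\ZZ_{\ge0}$. These numbers are nonnegative, and only finitely many of them lie in any bounded interval.
\end{proof}

Note that the first inequality in \eqref{taubound} holds for any numbering of the $x_i$.

\subsection{Rescaling and degenerate curves}
We use Nevanlinna's theorem on totally ramified values in the following form. If $g$ is a nonconstant meromorphic function on $\CC$, and all solutions of $g=c_j$ have multiplicity at least $m_j$ for distinct $c_j\in\PP^1$, then
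\begin{equation}\label{nevanlinna}
\sum_j(1-1/m_j)\le2 .
\end{equation}
An omitted value has $m_j=\infty$. If $g$ is transcendental, finitely many exceptional points are allowed.

\begin{lemma}\label{degenerate}
Let $F$ be a curve whose image lies in a line of $\Aff$. Assume either that $F$ is entire, nonconstant and ramified, or that $F$ is transcendental and meromorphic on $\CC$, and holomorphic and ramified outside a finite set. Then $F_i\equiv1$ for some $i$.
\end{lemma}

\begin{proof}
Write $F_i=a_ig+b_i$ with $\sum a_i=0$ and $\sum b_i=1$. At least two of the $a_i$ are nonzero. For these indices $-b_i/a_i$ is a totally ramified value of $g$. Since $1+(1-\al_i)+(1-\al_j)>2$, these values all coincide by \eqref{nevanlinna}. So the nonconstant $F_i$ add up to zero, and the remaining one equals $1$.
\end{proof}

We regard $F$ as a curve in the projective closure of $\Aff$, with homogeneous coordinates $\tilde F=(1,F_1,F_2,F_3)$. Put
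\[
u=\log\|\tilde F\|\ge0,\qquad F^\#=\frac{\|\tilde F\wedge\tilde F'\|}{\|\tilde F\|^2}.
\]
Thus $F^\#$ is the Fubini--Study derivative, $\Delta u=2(F^\#)^2$, and $|\nabla u|\le e^uF^\#$.

\begin{lemma}\label{rescale}
Let $F^{(j)}$ be ramified curves on the unit disc such that the maximum of $(F^{(j)})^\#$ on $\{|z|\le1/2\}$ tends to infinity. After passing to a subsequence there are points $|z_j|\le3/4$ and numbers $\rho_j\to0$ such that $F^{(j)}(z_j+\rho_jz)$ converges locally uniformly to a nonconstant ramified curve $F:\CC\to\Aff$ with $F^\#\le1$.
\end{lemma}

\begin{proof}
The lemma of Brody and Zalcman \cite{brody,zalcman} gives a nonconstant limit with $F^\#\le 1$ in the projective closure of $\Aff$. By Hurwitz's theorem the limit either lies in the line $w_i=0$ or meets it with multiplicities at least $1/\al_i$, and it either lies in the line at infinity or omits it. A limit in the line at infinity would have three totally ramified values with $\sum(1-\al_i)=5/2$, contradicting \eqref{nevanlinna}.
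\end{proof}

\begin{corollary}\label{tract}
There is a constant $M\ge1$ such that every ramified curve on $D(z,\rho)$ with $u>M$ on this disc satisfies $F^\#(z)\le M/\rho$.
\end{corollary}

\begin{proof}
Otherwise there are ramified curves on the unit disc with $u>j$ and $F^\#(0)>j$ for $j=1,2,\ldots$. Any rescaling limit of these lies in the line at infinity, contradicting Lemma \ref{rescale}.
\end{proof}

\subsection{A Poisson--Jensen estimate}
For a function $v$ let $m(r,v)$ be the mean value of $\max(v,0)$ on the circle $|z|=r$.

\begin{lemma}\label{pj}
Let $v\not\equiv-\infty$ be subharmonic on $\CC$, with Riesz measure $\mu_v=\Delta v/2\pi$. Let $r\ge1$, $0<\delta\le r$ and $\beta=1+m(r+2\delta,v)$. Then
\[
\mu_v\{|z|\le r+\delta\}\le\frac{C\beta r}{\delta},\qquad
|\nabla v(z)|\le\frac{C\beta r}{\delta^2}+2\int_{|w|<r+\delta}\frac{d\mu_v(w)}{|z-w|}
\]
for almost all $|z|\le r$, where $C$ depends only on $v$. In particular,
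\begin{equation}\label{pjarea}
\int_{|z|<r}|\nabla v|\,dA\le Cr\,\big(1+m(3r,v)\big).
\end{equation}
\end{lemma}

\begin{proof}
The circle means of $v$ increase with the radius, so they are bounded below for radii at least $1$. Hence the mean of $|v|$ on $|z|=r+\delta$ is at most $C\beta$, and the first inequality follows from Jensen's formula. For the second, differentiate the Poisson--Jensen formula in the disc of radius $R=r+\delta$. The gradient of the Poisson kernel is at most $2R/\delta^2$, and that of the Green function is at most $2/|z-w|$. To get \eqref{pjarea}, take $\delta=r$ and integrate.
\end{proof}

\section{A singular metric on $2$-jets}\label{sec:metric}

In this section we prove Theorem \ref{maintechnical}. Let $E$ be the discrete set of zeros of $W\prod_iF_iF_i'$. All constants depend only on the $\al_i$. In pointwise estimates we number the indices so that
\begin{equation}\label{order}
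x_1\ge x_2\ge x_3,\qquad\text{and hence}\qquad x_1\ge\tfrac13,\quad e^\psi\le Cx_1^{12\eps}.
\end{equation}

\subsection{The curvature inequality}
Put $e_i=|F_i'|/\Lambda\le1$. Since $|F_1'|\le|F_2'|+|F_3'|$, we have
\begin{equation}\label{e23}
\max(e_2,e_3)\ge\tfrac13 .
\end{equation}

\begin{lemma}\label{keybound}
There is a constant $C_0\ge 1$ such that $\Theta\,|W|/\Lambda^2\le C_0\sqrt{\Delta\psi}$ outside $E$.
\end{lemma}

\begin{proof}
By \eqref{weight} and \eqref{order},
\begin{align*}
\Theta\frac{|W|}{\Lambda^3}
&=(e_1e_2e_3)^a\,(x_1e_2e_3+e_1x_2e_3+e_1e_2x_3)^b\,(x_1x_2x_3)^{-t}e^\psi\\
&\le Ce_3^a\,x_1^{b-t+12\eps}(x_2x_3)^{-t}=Ce_3^a\,x_1^{-4\eps}(x_2x_3)^{-t}.
\end{align*}
On the other hand
\begin{equation}\label{deltapsi}
\Delta\psi=16\eps^2\sum_i\frac{x_i^{4\eps}}{(1+x_i^{4\eps})^2}\left|\frac{F_i'}{F_i}\right|^2 .
\end{equation}
Since $2\eps-1=-2t$, this gives $\sqrt{\Delta\psi}\ge c\Lambda x_1^{-4\eps}\max_ie_ix_i^{-2t}$. The last maximum is at least $e_3x_3^{-2t}$. By \eqref{e23} and $x_3\le x_2$ it is also at least $\frac13x_2^{-2t}$. Taking the geometric mean of the two bounds we obtain
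\[
\sqrt{\Delta\psi}\ge c\,\Lambda\,e_3^{1/2}x_1^{-4\eps}(x_2x_3)^{-t}.
\]
The lemma follows because $a\ge1/2$.
\end{proof}

\begin{proposition}\label{curvature}
Let $K=4C_0$. Then $\Delta\log\Theta\ge\frac12\Delta\psi$ on $\{\Theta>K\}$.
\end{proposition}

\begin{proof}
The logarithm of a sum of moduli of holomorphic functions is subharmonic. Therefore $\Delta\log\Theta\ge\Delta\psi-s\Delta\log\Lambda$ outside $E$. The three $2\times2$ minors of the matrix $(F',F'')$ equal $\pm W$, so by Lemma \ref{keybound}
\[
\Delta\log\Lambda=\frac{2\|F'\wedge F''\|^2}{\Lambda^4}=\frac{6|W|^2}{\Lambda^4}\le\frac{6C_0^2}{\Theta^2}\,\Delta\psi .
\]
Since $0<s<1$ and $6/16<1/2$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{maintechnical}: Singularities and growth}
Outside $E$ the function $\log\tau$ is harmonic. By Proposition \ref{curvature}, $V$ is subharmonic there and satisfies the stated inequality on $\{\Theta>K\}$. An isolated singularity of a subharmonic function which is bounded above is removable. In view of Lemma \ref{taulemma} it remains to show that $\Theta\tau$ is locally bounded and that $\Theta\tau\le CL^3$.

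The functions $p_i=|F_i'|x_i^{\al_i-1}$ and $q_i=x_i^{\al_i}$ are locally bounded, because $F$ is ramified. In terms of these,
\[
\Theta\tau=\frac{(p_1p_2p_3)^a\,(q_1p_2p_3+p_1q_2p_3+p_1p_2q_3)^b}{\Lambda^s}\;e^\psi\prod_ix_i^{\gamma_i},
\]
where
\[
\gamma_i=(a+b)(1-\al_i)-t-1+2\al_i=(\tfrac12+18\eps)\al_i-17\eps>0 .
\]
Near any point one of the $F_i$ has no zero, and for this index $p_i\le\mathrm{const}\cdot\Lambda$. Hence $\Theta\tau$ is locally bounded by a multiple of $\Lambda^{a-s}=\Lambda^{36\eps}$.

For the growth estimate we use the numbering \eqref{order}. We have $|F_3'|\le x_3L$, and $\Lambda\le3x_2L$ by \eqref{e23}. Consequently
\[
|F_1'F_2'F_3'|\le\Lambda^2x_3L,\qquad |F_1F_2'F_3'|+|F_1'F_2F_3'|+|F_1'F_2'F_3|\le5x_1x_3\Lambda L .
\]
Substitute these bounds in \eqref{theta}. The resulting power of $\Lambda$ is $2a+b-s=3-a-b>0$, so we may apply $\Lambda\le3x_2L$ once more. This gives
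\[
\Theta\tau\le CL^3\,x_1^{2\al_1-1-4\eps}\,x_2^{2\al_2+19\eps}\,x_3^{2\al_3-17\eps}.
\]
The exponents of $x_2$ and $x_3$ are positive, and the three exponents add up to $-2\eps$. Therefore $\Theta\tau\le CL^3x_1^{-2\eps}\le CL^3$, and Theorem \ref{maintechnical} is proved. \qed

\section{Brody curves in the affine plane}\label{sec:brody}

We now determine the limits in Lemma \ref{rescale}, and deduce a bound for $F^\#$ on discs where $V$ has small Riesz mass.

\subsection{Growth}
The next lemma is an analogue of the theorem of Clunie and Hayman \cite{ch} that entire functions with bounded spherical derivative have exponential type. The argument with a touching disc is the one used for such results; see Eremenko \cite{eremenko}.

\begin{lemma}\label{growth}
Let $F:\CC\to\Aff$ be a nonconstant ramified curve with $F^\#\le1$. Then the set $Y=\{u\le M\}$ is nonempty, and
\[
u(z)\le M+C\,\dist(z,Y).
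\]
\end{lemma}

\begin{proof}
The first claim follows from Corollary \ref{tract}. Let $\rho=\dist(z,Y)>0$, and choose $z_1\in Y$ with $|z_1-z|=\rho$, so that $u(z_1)=M$. For $w\in D(z,\rho)$ put $d=\rho-|w-z|$. Corollary \ref{tract} gives
\[
F^\#(w)\le\min(1,M/d)\le\frac{2M}{1+d},\qquad\text{so}\qquad \Delta u(w)\le\frac{8M^2}{(1+d)^2}.
\]
We have $\Delta\log(1+d)\le-(1+d)^{-2}$ in the sense of distributions. Hence $u-M+8M^2\log(1+d)$ is superharmonic on $D(z,\rho)$. Its boundary values $u-M$ are nonnegative, and their mean is at least $u(z)-M$ because $u$ is subharmonic. The Poisson kernel at $w$ is at least $d/2\rho$, so
\[
u(w)-M+8M^2d\ge\frac d{2\rho}\,(u(z)-M).
\]
Divide by $d$ and let $w$ tend to $z_1$ along the radius. Since $|\nabla u(z_1)|\le e^M$, we get $u(z)-M\le2\rho\,(e^M+8M^2)$.
\end{proof}

\subsection{The vanishing of the Wronskian}

\begin{theorem}[Vanishing theorem for Brody curves]\label{vanishing}
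Let $F:\CC\to\Aff$ be a nonconstant ramified curve with $F^\#\le1$. Then $F_i\equiv1$ for some $i$.
\end{theorem}

\begin{proof}
By Lemma \ref{degenerate} it is enough to show that $W\equiv0$. Suppose not. Let $U(r)=\max_{|z|=r}u$, so that $U(r)=O(r)$ by Lemma \ref{growth}. Apply \eqref{pjarea} to $\log|F_i|$ and to $\log|F_i'|$, using Cauchy's estimate for the latter. For $r\ge1$ we obtain
\begin{equation}\label{average}
\frac1{r^2}\int_{|z|<r}L\,dA\le C\,\frac{1+U(4r)}r\le C .
\end{equation}
The function $\tau^{1/3}\le2L$ is subharmonic. By \eqref{average} and the submean inequality it is bounded, so $\tau$ is a positive constant. The first inequality in \eqref{average} then shows that $U(r)\ge cr$ for large $r$.

For large $r$ choose $z_r$ with $|z_r|=r$ and $u(z_r)\ge cr$. In what follows the constants do not depend on $r$. Lemma \ref{growth} gives $\dist(z_r,Y)\ge cr$. By Corollary \ref{tract} we have $F^\#\le C/r$ on a disc about $z_r$ whose radius is a fixed multiple of $r$. Number the indices so that $x_1\ge x_2\ge x_3$ at $z_r$. At this point $x_1$ is large and $x_1\le1+2x_2$, so both $x_1$ and $x_2$ are comparable to $e^u$. The functions $x_ie^{-u}$ are Lipschitz for the Fubini--Study metric. Hence there is a constant $0<\eta<1/2$ such that
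\[
x_1\asymp x_2\asymp e^u\quad\text{on }D(z_r,2\eta r).
\]
On this disc $\log x_1$ is harmonic and of size $O(r)$, and $\xi=F_3/F_1$ is holomorphic and bounded. Put $\lambda=F_1'/F_1$. On $D_r=D(z_r,\eta r)$ it follows that
\[
|\lambda|+|\lambda'|\le C,\qquad|\xi'|+|\xi''|\le C/r .
\]
A direct computation gives $\pm W=F_1^2\big(\lambda\xi''+(\lambda^2-\lambda')\xi'\big)$. Moreover $\prod_ix_i^{1-2\al_i}\asymp x_1^2|\xi|^{1-2\al_3}$. Together with \eqref{taubound} this yields two estimates on $D_r$:
\[
\tau\le\frac Cr\,|\xi|^{2\al_3-1},\qquad \tau\le CL^3|\xi|^{2\al_3}.
\]
Recall that $\tau$ is a positive constant and $0<2\al_3<1$. The first estimate shows that $\sup_{D_r}|\xi|\to0$ as $r\to\infty$. The second then shows that $\inf_{D_r}L\to\infty$. This contradicts \eqref{average}.
\end{proof}

\subsection{A bound for the derivative}
For a nondegenerate ramified curve let $\nu$ be the restriction of the measure $\Delta\psi\,dA$ to $\{\Theta>K\}$. It is invariant under affine changes of the variable, and by Theorem \ref{maintechnical}
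\begin{equation}\label{nu}
\nu\le2\Delta V .
\end{equation}

\begin{proposition}\label{regularity}
There are constants $\eps_0,C_1>0$ with the following property. Let $F$ be a nondegenerate ramified curve on $D=D(z,\rho)$. Assume that $\tau$ has no zero in $D$, that $|\nabla\log\tau|\le1/\rho$ on $D$, and that $\nu(D)\le\eps_0$. Then $F^\#\le C_1/\rho$ on $D(z,\rho/2)$.
\end{proposition}

\begin{proof}
We may take $D$ to be the unit disc. If the statement fails, there is a sequence of curves satisfying the conditions on $\tau$, with $\nu(D)\to0$, to which Lemma \ref{rescale} applies. Denote the rescaled curves by $F^{(j)}$ and their limit by $F$. By Theorem \ref{vanishing} we may assume that $F_3\equiv1$, so that $F_1=-F_2$ is nonconstant.

Fix a closed disc $B$ on which $F_1F_1'$ has no zero. For large $j$ the moduli of the three components of $F^{(j)}$, and of the derivatives of the first two, are bounded above and away from zero on $B$, uniformly in $j$. Put $\omega_j=(F_3^{(j)})'/(F_1^{(j)})'$. From \eqref{tau}, \eqref{theta} and \eqref{deltapsi} we get, on $B$,
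\[
|\omega_j'|\asymp|W_j|\asymp\tau_j,\qquad \Theta_j\ge c\,\frac{|\omega_j|^a}{|\omega_j'|},\qquad\Delta\psi_j\ge c .
\]
After rescaling $|\nabla\log\tau_j|\le\rho_j$. Hence there are numbers $\theta_j>0$ with $|\omega_j'|\asymp\theta_j$ on $B$, and $\theta_j\to0$ because $W_j\to0$.

The derivatives of the functions $\omega_j/\theta_j$ are bounded above and away from zero. Along a subsequence these functions therefore converge uniformly on $B$, either to $\infty$ or to a nonconstant function. In both cases $|\omega_j|\ge c\theta_j$ on a fixed smaller disc $B'$. On $B'$ we have
\[
\Theta_j\ge c\,\theta_j^{\,a-1}\longrightarrow\infty .
\]
So $\nu_j(B')\ge c$ for large $j$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Choose $\al_i\ge1/n_i$ with $\sum\al_i=1/2$. Suppose that $F$ is transcendental and that no $F_i$ is identically $1$. By Lemma \ref{degenerate}, $F$ is nondegenerate.

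Let $P$ be a polynomial of least degree such that all $PF_i$ are entire. The function $\tilde u=u+\log|P|$ is subharmonic and bounded below on $\CC$, and its Riesz measure is $\mu=\pi^{-1}(F^\#)^2dA$. Its mean value $T(r)$ on $|z|=r$ is the Cartan characteristic of $F$. By Jensen's formula
\begin{equation}\label{jensen}
T(r)\le T(1)+\mu\{|z|\le r\}\log r\qquad(r\ge1).
\end{equation}

The curve $F$ is holomorphic and ramified outside a finite set. Let $Q$ be a nonzero polynomial with a triple zero at each point of this set. Near any point $z_0$ we have $L=O(1/|z-z_0|)$. So by Lemma \ref{taulemma} and Theorem \ref{maintechnical} the functions
\[
v_0=\log\tau+\log|Q|,\qquad v_1=V+\log|Q|
\]
are subharmonic on all of $\CC$, and $v_0\le v_1\le3\log L+\log|Q|+C$. The lemma on the logarithmic derivative \cite{haymanbook,go}, applied to the $F_i$ and the $F_i'$, gives
\begin{equation}\label{lld}
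m(r,v_0)\le m(r,v_1)\le C\Big(1+\log^+T(R)+\log R+\log^+\frac1{R-r}\Big)
\end{equation}
for $1\le r<R$. We distinguish two cases according to the order of $T$.

\subsection{Curves of finite order}
In this case \eqref{lld} with $R=2r$ gives $m(r,v_1)=O(\log r)$. Hence $v_0$ and $v_1$ have finite total Riesz mass. By \eqref{nu} the measure $\nu$ is finite, and by Lemma \ref{taulemma} the Riesz measure of $v_0$ consists of finitely many atoms. Subtracting their potential from $v_0$ leaves a harmonic function of at most logarithmic growth, which is constant. Therefore $|\nabla\log\tau|\le C/|z|$ for large $|z|$.

It follows that Proposition \ref{regularity} applies to $D(z,\eta|z|)$, for a fixed small $\eta>0$ and all large $|z|$. Thus
\begin{equation}\label{julia}
F^\#(z)\le C/|z|\qquad\text{for large }|z|.
\end{equation}
We conclude by a normal family argument in the manner of Lehto \cite{lehto}.

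Suppose first that $u(z_j)\le M$ for a sequence $z_j\to\infty$. By \eqref{julia} a subsequence of the curves $F(z_jz)$ converges locally uniformly on $\CC^*$ to a projective curve. The limit maps $1$ to $\Aff$, so it omits the line at infinity by Hurwitz's theorem. Hence $F$ is uniformly bounded on a sequence of circles tending to $\infty$. By the maximum principle $F$ is bounded near $\infty$, and so it is rational.

Otherwise $F$ is holomorphic and ramified with $u>M$ on some region $|z|>R$. Corollary \ref{tract}, applied to $F(e^w)$, gives $|z|F^\#(z)\le M/\log(|z|/R)$. So $\mu$ has finite mass, $T(r)=O(\log r)$ by \eqref{jensen}, and again $F$ is rational. Both alternatives contradict our assumption.

\subsection{Curves of infinite order}
By the Borel--Nevanlinna growth lemma \cite{go},
\[
T\big(r+1/\log^2T(r)\big)\le eT(r)
\]
outside a set of $r$ of finite measure. Since $T$ is increasing and of infinite order, we can let $r\to\infty$ along a sequence on which this inequality holds and $\log r/\log T(r)\to0$. Write $T=T(r)$ and $\delta=1/(5\log^2T)$. Then $r$ and $1/\delta$ are $T^{o(1)}$, and $T(r+5\delta)\le eT$. By \eqref{lld}, $m(r+3\delta,v_1)=O(\log T)$.

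Let $Z$ be the set of zeros of $\tau$ and of $Q$ in $|z|\le r+2\delta$. Apply Lemma \ref{pj} to $v_0$ and $v_1$, with $r+\delta$ in place of $r$, and use Lemma \ref{taulemma} and \eqref{nu}. We find a number $1\le H=T^{o(1)}$ such that
\begin{equation}\label{H}
\#Z\le H,\qquad\nu\{|z|\le r+\delta\}\le H,\qquad|\nabla\log\tau(z)|\le\frac H{\min(1,\dist(z,Z))}
\end{equation}
for $|z|\le r+\delta$.

We estimate $\mu\{|z|\le r\}$ by a dyadic decomposition. Put $\ell_0=\frac1{10}\min(\delta,1/H)$. We only consider squares of the dyadic grids with side $\ell=2^{-j}\ell_0$, $j\ge0$, which meet the disc $|z|\le r$. For such a square $S$ let $D_S$ be the concentric disc of radius $2\ell$. Call $S$ \emph{good} if
\[
\nu(D_S)\le\eps_0\qquad\text{and}\qquad\dist(D_S,Z)\ge2H\ell ,
\]
and \emph{bad} otherwise. If $S$ is good, then \eqref{H} shows that Proposition \ref{regularity} applies to $D_S$, and therefore $\mu(S)\le C$. For fixed $j$ the discs $D_S$ have bounded overlap. So by \eqref{H} the number of bad squares of any one size is at most $C(H/\eps_0+H^3)=T^{o(1)}$.

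Start with the $T^{o(1)}$ squares of side $\ell_0$. Subdivide the bad ones, and repeat this $J=\lceil\sqrt T\rceil$ times. The disc $|z|\le r$ is then covered by at most $JT^{o(1)}$ good squares and at most $T^{o(1)}$ squares of side $2^{-J}\ell_0$. Let $S$ be one of the latter, with centre $z_S$. Jensen's formula in $D(z_S,\delta/2)$ gives
\[
\mu(S)\,J\log2\le\max_{|z|\le r+\delta}\tilde u-\tilde u(z_S)\le\frac{Cr}\delta\,T(r+2\delta)=T^{1+o(1)} .
\]
Here the second inequality follows from the Poisson formula, since $\tilde u$ is bounded below. Adding up, we arrive at
\[
\mu\{|z|\le r\}\le T^{o(1)}\Big(J+\frac TJ\Big)=T^{1/2+o(1)} .
\]
Now \eqref{jensen} gives $T\le T^{1/2+o(1)}$, which is absurd. This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{waring}}
Write the equation as $G_1+G_2+G_3=P$, where $G_i=f_i^{n_i}$ and $P$ is $1$ or $z$. It is enough to show that $P$ is a constant multiple of some $G_i$. Indeed, this is impossible for $P=z$, and for $P=1$ it makes $f_i$ constant.

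Apply Theorem \ref{main} to $F_i=G_i/P$. Either some $G_i$ equals $P$, or all the $f_i$ are polynomials. In the second case we use the Wronskian argument of \cite{ns}. Write $P=\sum_{i\in I}c_iG_i$, where the $c_i$ are nonzero and the $G_i$, $i\in I$, are linearly independent. Put $k=|I|$, $d_i=\deg G_i$ and $d=\max_{i\in I}d_i$.

The Wronskian of these $k$ polynomials is nonzero and divisible by $\prod_{i\in I}f_i^{n_i-k+1}$. So its degree is at least $\sum_Id_i-(k-1)d/2$. Replacing a polynomial of degree $d$ by $P$ changes the Wronskian by a nonzero constant factor, so its degree is at most $\sum_Id_i-d+1-\binom k2$. Hence
\[
\frac{(3-k)d}2\le1-\binom k2 .
\]
This is false for $k=3$. For $k=2$ it gives $d=0$, contradicting linear independence. So $k=1$, as required. \qed

\section{On the hypotheses of Theorem \ref{main}}\label{sec:remarks}

We close with some examples which mark the limits of the result.

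\subsection{The exponents}
The identity
\[
(1+e^z)^2-2e^z-e^{2z}=1
\]
has multiplicities $(2,\infty,\infty)$, whose reciprocals add up to $1/2$. So the $n_i$ in Theorem \ref{main} must be finite. The identity $\sin^2z+\cos^2z=1$ shows that for two functions Cartan's bound is attained.

\subsection{The number of terms}
Let $\zeta$ be a primitive cube root of unity. Then $\sum_{j=0}^2\zeta^{-j}(1+\zeta^jw)^6=18w+45w^4$, and therefore
\[
\sum_{j=0}^2\frac{\zeta^{-j}}{18}\,e^{-z}(1+\zeta^je^z)^6-\frac52e^{3z}=1 .
\]
Each of the four terms is the sixth power of a nonconstant entire function. By Corollary \ref{waring} and the classical result for two terms, four is the least number of such sixth powers with sum $1$.

\subsection{Cases not covered}
The omitted line at infinity is essential in Section \ref{sec:brody}, and our argument says nothing about meromorphic solutions with infinitely many poles. For $k\ge4$ entire functions the critical exponent is $k(k-1)$. There the hyperplane at infinity itself contains ramified entire curves, so the analogue of Lemma \ref{rescale} fails, and we do not know whether Cartan's bound is attained.

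\end{document}
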